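\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\langle v\rangle}
\newcommand{\G}{\mathcal G}
\newcommand{\Res}{\mathcal R}
\newcommand{\E}{\mathcal E}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[The wall Maxwellian as a lower bound]{The wall Maxwellian as an instantaneous lower bound for the Boltzmann equation, with and without cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a solution to the Boltzmann equation in a bounded connected Lipschitz domain with a diffusive wall is immediately bounded from below, uniformly in time and space, by a multiple of the Maxwellian of the wall itself. This optimal bound holds for cutoff kernels and for non-cutoff kernels with $\gamma+\nu\le1$, hence for all inverse power laws. For $\gamma+\nu>1$ it holds up to a factor $\exp(-C\vv^{\gamma+\nu-1})$, which does not change the temperature. The constants depend on the solution only through its total mass and upper bounds on its mass and energy densities and its entropy, together with an integrability bound for some soft potentials. No continuity, no bound on derivatives and no pointwise lower bound on the density or on the initial datum is required. The method also gives Maxwellian lower bounds for specular reflection and on the torus.
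\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A rarefied gas in a vessel $\Omega\subset\R^d$, $d\ge2$, is described by a density $f(t,x,v)\ge0$ which solves the Boltzmann equation
\begin{equation}\label{BE}
Df:=\partial_tf+v\cdot\nabla_xf=Q(f,f).
\end{equation}
We take $\Omega$ open, bounded and connected, with Lipschitz boundary and outward normal $n$. On $\Gamma_-=\{(x,v)\in\partial\Omega\times\R^d:v\cdot n(x)<0\}$ we impose Maxwell's condition
\begin{equation}\label{BC}
f(t,x,v)=(1-\alpha)f\big(t,x,v-2(v\cdot n)n\big)+\alpha J(t,x)\mu_\partial(v),
\end{equation}
where $\alpha\in[0,1]$, $T_\partial>0$ is the temperature of the wall and
\[
J(t,x)=\int_{v\cdot n>0}f\,v\cdot n\,dv,\qquad \mu_\partial(v)=(2\pi)^{-\frac{d-1}2}T_\partial^{-\frac{d+1}2}e^{-\frac{|v|^2}{2T_\partial}}.
\]
Maxwellian diffusion is the case $\alpha=1$ and specular reflection is the case $\alpha=0$.

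The collision operator is
\[
Q(f,g)=\int_{\R^d\times\mathbb S^{d-1}}\Phi(u)\,b(\cos\theta)\,[f'_*g'-f_*g]\,dv_*d\sigma=Q^+(f,g)-Q^-(f,g).
\]
Here $u=|v-v_*|$, $u\cos\theta=(v-v_*)\cdot\sigma$, and $v',v'_*=\frac12(v+v_*\pm u\sigma)$. We assume that $\Phi(u)$ is comparable to $u^\gamma$ or to $\langle u\rangle^\gamma$, with $\gamma\in(-d,1]$. After the usual symmetrisation, which leaves $Q(f,f)$ unchanged, $b\ge0$ is supported in $\theta\le\pi/2$. We assume that $b$ is bounded away from zero on some interval $\theta_0\le\theta\le\pi/2$ with $0<\theta_0<\pi/2$, and that one of the following holds.
\begin{itemize}
\item \emph{Cutoff case:} $b$ is integrable on the sphere. We then set $\nu=0$.
\item \emph{Non-cutoff case:} for some $\nu\in(0,2)$, $b\sin^{d-2}\theta\le C\theta^{-1-\nu}$ on $(0,\pi/2]$ and $b\sin^{d-2}\theta\ge c\,\theta^{-1-\nu}$ near $0$. Moreover $u^d\Phi(u)$ is non-decreasing.
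\end{itemize}
The last condition serves only in the cancellation lemma, and it holds for $u^\gamma$ and $\langle u\rangle^\gamma$.

\subsection{Motivations and comparison with previous results}

Lower bounds measure how fast the gas fills the phase space, and they are an input of entropy methods and of the regularity theory. For homogeneous solutions with cutoff they go back to Carleman \cite{Ca}, and the Maxwellian bound is due to Pulvirenti and Wennberg \cite{PW}. Mouhot \cite{Mo} treated the torus.

Briant treated convex $C^2$ domains, with specular reflection in \cite{Br1} and with Maxwellian diffusion in \cite{Br2}, which is our starting point. For continuous solutions he obtains a Maxwellian lower bound of unspecified temperature in the cutoff case. Without cutoff he assumes a $W^{2,\infty}_v$ bound and obtains $C_1e^{-C_2|v|^K}$, with $K>2$ when $\nu>0$. Su \cite{Su} removed convexity for $C^2$ domains of $\R^3$ and all $\alpha\in[0,1]$. His constants depend on the modulus of continuity of the initial datum, and his non-cutoff bound is still weaker than a Maxwellian.

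To our knowledge, non-cutoff Maxwellian bounds were known only in the absence of a boundary. Imbert, Mouhot and Silvestre \cite{IMS} proved one on the torus when the density is bounded below at every point. They note that it would be desirable to assume only a lower bound on the total mass. Henderson, Snelson and Tarfulea \cite{HST} allow vacuum in $\R^3$. They require the initial datum to be bounded below on a ball of the phase space, and their constants depend on this ball and on the length of the time interval.

The present article goes further in three respects.
\begin{enumerate}
\item The non-cutoff bound is Maxwellian in a bounded domain, which need not be convex, and no derivative of $f$ is controlled.
\item For $\alpha>0$ its temperature is exactly $T_\partial$, however short the waiting time. This is optimal, and appears to be new with cutoff as well.
\item The only lower bound assumed is on the total mass, and the constants are uniform in time. On the torus this gives the relaxation asked for in \cite{IMS} when $-\min(\nu,1)\le\gamma\le1$.
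\end{enumerate}

\subsection{Strategy}

As in \cite{Ca,Mo,Br2}, we first create an ``upheaval point'', near which $f$ is bounded below, and then we spread the bound.

The first step is the main difficulty. A compactness argument shows that $f\ge\lambda$ on most of some cylinder. Without cutoff, De Giorgi's method does not apply to this information, because the diffusion in $v$ vanishes with the density and vacuum may a priori occur on a dense set. We show that the method does apply in a ball of radius $s$ in which $\{f<\lambda\}$ has measure at most a high power of $s$. To find such a ball we cut the phase space into thin kinetic cells and improve the power finitely many times, discarding a controlled proportion of the cells each time.

Transport and collisions then carry the bound to the wall, which gives $J\ge j>0$. At this point we do not iterate the gain operator. A particle of speed $|v|$ left the wall a time $O(1/|v|)$ ago, and its effective loss rate is $O(|v|^{\gamma+\nu})$. A single barrier turns this observation into the sharp bound.

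Several tools are borrowed. The treatment of $Q(f,\cdot)$ follows \cite{ADVW,Si}, and local barriers for transport and spreading are used in \cite{IMS,HST}. Lemma \ref{lem:av} is a velocity averaging lemma of the type of \cite{GLPS,DLM}, and the compactness of the gain term is due to Lions \cite{Li}. De Giorgi's method for kinetic equations is developed in \cite{GIMV,IS}. The coercive cross term that we exploit appears in \cite{CCV} and, for the Boltzmann equation, in \cite{OS}. The weight $x\cdot v/\vv$ is a variant of the multiplier of \cite{LP}. We prove the versions that we need.

\subsection{Organisation of the paper}

Section \ref{sec:main} states the results. Section \ref{sec:tools} contains the estimates on $Q$ and a comparison principle. Section \ref{sec:up} creates the upheaval point, first with cutoff and then without. Section \ref{sec:spread} spreads it and proves the theorems.

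\section{Main results}\label{sec:main}

\subsection{Notations}

We write $\vv=(1+|v|^2)^{1/2}$, $y^+=\max(y,0)$, $z=(t,x)$ and
\[
m=(\gamma+\nu)^+<3,\qquad \beta=(\gamma+\nu-1)^+<2,\qquad\omega(u)=u^\nu+u^{\min(\nu,1)}.
\]
Inequalities between functions are meant almost everywhere. We denote by $Q_\eps$ the operator with angular kernel $b_\eps=b\one_{\theta\ge\eps}$.

\begin{defi}\label{def:mild}
A measurable $f\ge0$ on $[0,T)\times\Omega\times\R^d$, $T\le\infty$, is a mild solution if the following hold.
\begin{enumerate}
\item On bounded subsets of $[0,T']\times\Omega\times\R^d$, $T'<T$, the functions $Q^\pm_\eps(f,f)$ are integrable and $Q_\eps(f,f)$ converges in $L^1$ as $\eps\to0$. The limit is $Q(f,f)$.
\item Along almost every characteristic segment, $f$ is absolutely continuous up to the endpoints, with derivative $Q(f,f)$.
\item The values at the endpoints satisfy \eqref{BC}.
\end{enumerate}
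\end{defi}

Almost every line meets a Lipschitz boundary transversally and finitely often. By the area formula, Green's formula therefore holds for bounded functions with property (2). Condition (1) is purely qualitative. It is automatic with cutoff under the bounds below, and without cutoff it follows from the $W^{2,\infty}_v$ hypothesis of \cite{Br2}.

\medskip
\textbf{Physical observables and hypotheses.} We assume that for almost every $(t,x)$
\begin{equation}\label{H1}
\int f\vv^{\max(2,\gamma+\nu)}dv\le E,\qquad\sup_v\int_{u\le1}\Phi(u)\omega(u)f_*\,dv_*\le E,
\end{equation}
and that for every $t$
\begin{equation}\label{H2}
\iint f\,dxdv\ge M>0,\qquad\iint f\log(1+f)\,dxdv\le H.
\end{equation}
The second bound in \eqref{H1} follows from the first, up to a constant, if $\gamma+\min(\nu,1)\ge0$ or if $\Phi$ is bounded near $0$. Otherwise it follows from an $L^p_v$ bound with $p>d/(d+\gamma+\min(\nu,1))$, which is implied by the one assumed in \cite{Br2}. The bounds \eqref{H2} are those which conservation of mass and the $H$-theorem formally provide. From \eqref{H1} we get
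\begin{equation}\label{conv}
\int\Phi(u)\omega(u)f_*\,dv_*\le C\vv^m.
\end{equation}
The \emph{data} are $d$, $\Omega$, $\Phi$, $b$, $\alpha$, $T_\partial$ and $E$. Constants $c,C>0$ may depend on them, while $C_d$ depends only on $d$.

\subsection{The wall Maxwellian as a lower bound}

\begin{theorem}\label{thm:wall}
Let $\alpha\in(0,1]$. There is $C_0>0$, depending only on the data, with the following property. For all $\tau,M,H>0$ there is $c_0>0$, depending only on $\tau$, $M$, $H$ and the data, such that every mild solution on $[0,T)$ obeying \eqref{H1}--\eqref{H2} satisfies
\begin{equation}\label{main}
f(t,x,v)\ge c_0\exp\Big(-\frac{|v|^2}{2T_\partial}-C_0\vv^{(\gamma+\nu-1)^+}\Big)
\end{equation}
for all $t\in[\tau,T)$ and almost all $(x,v)\in\Omega\times\R^d$. In particular, in the cutoff case, and in the non-cutoff case with $\gamma+\nu\le1$,
\[
f(t,x,v)\ge c\,\mu_\partial(v).
\]
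\end{theorem}

The temperature cannot be increased, since $\mu_\partial$ is a solution. A potential $r^{-a}$ in $\R^3$, $a>1$, has $\gamma+\nu=1-2/a$. Hard spheres and all inverse power laws thus enjoy the optimal bound.

\subsection{Specular reflection and periodic conditions}

\begin{theorem}\label{thm:spec}
Suppose that $\alpha=0$ and $\partial\Omega$ is $C^1$, or that $\Omega=\T^d$. For all $\tau,M,H>0$ there are $c_0,C_1>0$, depending only on $\tau$, $M$, $H$ and the data, such that every mild solution obeying \eqref{H1}--\eqref{H2} satisfies $f\ge c_0e^{-C_1|v|^2}$ for $t\in[\tau,T)$.
\end{theorem}

\begin{remark}
We do not know whether the correction in \eqref{main} is necessary when $\gamma+\nu>1$. The constant $c_0$ comes from a compactness argument and is not explicit. The borderline singularity $b\sin^{d-2}\theta\sim b_0/\theta$ is covered only under the regularity assumed in \cite{Br2}; see Remark \ref{rem:log}.
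\end{remark}

\begin{remark}
The entropy bound is used only for the uniformity of $c_0$. Without it, the proof applied to a single solution gives the same estimates on bounded time intervals, with constants $c_0$ and $C_1$ depending on $f$.
\end{remark}

\section{Controls on the collision operator and comparison principle}\label{sec:tools}

In this section and the next, $f$ is a mild solution satisfying \eqref{H1}.

\subsection{Controls on the gain and loss terms}

For fixed $v$ we can write
\begin{equation}\label{param}
\begin{gathered}
v'=v+u\sin\tfrac\theta2\,e_1,\qquad v'_*=v+u\cos\tfrac\theta2\,e_2,\\
dv_*d\sigma=|\mathbb S^{d-1}||\mathbb S^{d-2}|\,u^{d-1}du\,\sin^{d-2}\theta\,d\theta\,d\pi(e_1,e_2),
\end{gathered}
\end{equation}
where $(e_1,e_2)$ is an orthonormal pair. The probability $\pi$ is invariant under $O(d)$, because $dv_*d\sigma$ is. Hence each $e_i$ is uniform on the sphere, and $\pi$ is invariant under $e_1\mapsto-e_1$. Dilating $u$ gives, for $F,k\ge0$,
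\begin{equation}\label{dil}
\iint k(u,\theta)F(v'_*)\,dv_*d\sigma=\iint\cos^{-d}\tfrac\theta2\;k\Big(\frac u{\cos(\theta/2)},\theta\Big)F(v_*)\,dv_*d\sigma .
\end{equation}
The same holds for $F(v')$, with $\sin\frac\theta2$ in place of $\cos\frac\theta2$.

For $0<h\le1$ put $\|\varphi\|_h=\sup(|\varphi|+h|\nabla_v\varphi|+h^2|\nabla_v^2\varphi|)$. Lebesgue norms are written $\|\cdot\|_{L^p}$.

\begin{lemma}\label{lem:Q}
Let $g,w\ge0$ be bounded and $0<h\le1$. Uniformly in $\eps$:
\begin{enumerate}
\item[(a)] $Q_\eps(f,g)\ge-Ch^{-\nu}\vv^m\|g\|_h$;
\item[(b)] if $g=e^{-\phi}$ on $B(v,h)$ with $\nabla_v^2\phi\le h^{-2}\mathrm{Id}$ there, then $Q_\eps(f,g)(v)\ge-Ch^{-\nu}\vv^mg(v)$;
\item[(c)] if $w$ has Gaussian decay, $\big|\int Q_\eps(f,w)\varphi\,dv\big|\le Ch^{-\nu}\|\varphi\|_h\int\vv^mw\,dv$.
\end{enumerate}
The integral in \emph{(c)} vanishes for $\varphi=1$. For $\varphi=\chi(\cdot/R)$ with $\chi\in C_c^\infty$, it tends to $0$ as $R\to\infty$, uniformly in $\eps$.
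\end{lemma}

\begin{proof}
With cutoff, (a) and (b) follow from $Q^-_\eps(f,g)\le C\vv^mg$. Without cutoff, write
\[
Q_\eps(f,g)=\iint\Phi b_\eps f'_*(g'-g)+g\iint\Phi b_\eps(f'_*-f_*).
\]
The last term is non-negative, by \eqref{dil} and the monotonicity of $u^d\Phi$. Put $y=v'-v$. The symmetry $e_1\mapsto-e_1$ allows us to replace $g'-g$ by $\frac12(g(v+y)+g(v-y))-g(v)$. In case (a) this is at least $-C\|g\|_h\min(1,|y|^2/h^2)$. In case (b) it is at least $-g(v)\min(1,|y|^2/h^2)$, by the arithmetic-geometric mean inequality. Finally, by \eqref{dil} and \eqref{conv},
\[
\iint\Phi bf'_*\min\Big(1,\frac{|y|^2}{h^2}\Big)\le C\int\Phi f_*\int_0^{\pi/2}\min\Big(1,\frac{u^2\theta^2}{h^2}\Big)\frac{d\theta}{\theta^{1+\nu}}\,dv_*\le Ch^{-\nu}\vv^m.
\]

The integral in (c) equals $\iint wf_*\Phi I\,dvdv_*$, with $I=\int b_\eps(\varphi'-\varphi)d\sigma$. We have $|y|\le u\theta$, and the mean of $y$ over the azimuth is $O(u\theta^2)$. Taylor's formula gives $|I|\le C\|\varphi\|_hu/h$ if $u\le h$. If $u\ge h$, splitting at $\theta=h/u$ gives $|I|\le C\|\varphi\|_h(u/h)^\nu$. So $|I|\le Ch^{-\nu}\omega(u)\|\varphi\|_h$, and (c) follows from \eqref{conv}. For $\varphi=\chi(\cdot/R)$ we also have $|I|\le Cu/R$ when $u\le R$, and dominated convergence applies.
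\end{proof}

Fix $c_\flat>0$ such that the bounded kernel $k_\flat=c_\flat\min(u,u^{-d})\one_{\theta_0\le\theta\le\pi/2}$ is at most $\Phi b$, and set
\[
\G[F]=\iint k_\flat F'F'_*\,dv_*d\sigma .
\]
By \eqref{dil}, every bounded $g\ge0$ satisfies
\begin{equation}\label{QG}
Q^+(f,(f-g)^+)\ge\G[f]-C\|g\|_{L^\infty}.
\end{equation}

\begin{lemma}\label{lem:G}
Let $F\ge0$, $\lambda,R>0$ and $0<\delta\le1/2$.
\begin{enumerate}
\item[(a)] If $(e_1,e_2)$ is orthonormal and $F\ge\lambda$ on both balls $B(v+Re_i,\delta R)$, then $\G[F](v)\ge c\lambda^2\delta^{2d}\min(1,R^{d+1})$.
\item[(b)] If $F\ge\lambda$ on $B(v_0,R)$, the same bound holds on $B(v_0,\sqrt2(1-\delta)R)$.
\item[(c)] There is $\delta_0=\delta_0(d,\theta_0)>0$ such that, if $F\ge\lambda$ on $B(v_0,R)$ outside a set of relative measure $\delta_0$, then $\G[F]\ge c(R)\lambda^2$ on $B(v_0,R/2)$.
\item[(d)] In the non-cutoff case, let $V$ be a ball of radius $R\le1$, let $v\in V$, and let $\varrho\le cR$ with $c$ small. Put $\delta_1=2^{-d-4}$. If a set $\E$ satisfies
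\[
|\E\cap V|\ge|V|/4\quad\text{and}\quad|B(v,\varrho)\setminus\E|\le\delta_1|B(v,\varrho)|,
\]
then $Q^+(\one_\E,\one_\E)(v)\ge cR^{d+3}\varrho^{-\nu}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In \eqref{param}, keep $u$ within $c\delta R$ of $\sqrt2R$, keep $\theta\in[\frac\pi2-c\delta,\frac\pi2]$, and keep the pair within $c\delta$ of $(e_1,e_2)$. Orthonormal pairs form a manifold of dimension $2d-3$, so these collisions have measure at least $cR^d\delta^{2d-1}$.

(b) Write $v-v_0=-s(e_1+e_2)$ with $0\le s\le R'=(1-\delta)R$. Then $|v+R'e_i-v_0|^2=(R'-s)^2+s^2\le R'^2$, and (a) applies with $R'$.

(c) The collisions with $R/4\le u\le R/2$ and $\theta_0\le\theta\le\pi/2$ have measure $cR^d$, and they satisfy $v',v'_*\in B(v_0,R)$. By \eqref{dil}, those for which $v'$ or $v'_*$ is exceptional have measure at most $C\delta_0R^d$.

(d) Put $y_1=v'-v$ and $y_2=v'_*-v$. Let $\mathbb P$ be the law under which $|y_1|$, $|y_2|$ and $(e_1,e_2)\sim\pi$ are independent, $y_1$ is uniform in $B(0,\varrho)$ and $y_2$ is uniform in $B(0,2R)$. On $\{|y_2|\ge R/8\}$ we have $\theta\le16\varrho/R$ and $\Phi\ge cR$. Since $d|y_1|\,d|y_2|=\frac12u\,du\,d\theta$, on this event
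\[
\Phi b\,dv_*d\sigma\ge cR^{d-1}(R/\varrho)^{1+\nu}d|y_1|\,d|y_2|\,d\pi\ge cR^{d+3}\varrho^{-\nu}d\mathbb P .
\]
Now $\mathbb P(v'_*\in\E,\ |y_2|\ge R/8)\ge2^{-d-3}$, whereas $\mathbb P(v'\notin\E)\le2^{-d-4}$.
\end{proof}

\subsection{Comparison principle}

A \emph{barrier} is a function $g\ge0$ which is Lipschitz in $(t,x)$ and $C^2$ in $v$, has Gaussian decay, and for which $Dg$ and $\|g\|_1$ are bounded. We put $Q(f,g)=\liminf_{\eps\to0}Q_\eps(f,g)$ and
\[
\Res[g]=Dg-Q(f,g)-Q^+(f,(f-g)^+),\qquad[g]_h=\|Dg\|_{L^\infty}+h^{-\nu}\|g\|_h .
\]

\begin{lemma}\label{lem:K}
Let $g$ be a barrier and $w=(g-f)^+$.
\begin{enumerate}
\item[(a)] For $0\le t_0<t_1<T$,
\[
\Big[\iint w\,dxdv\Big]_{t_0}^{t_1}+\int_{t_0}^{t_1}\!\!\iint_{\partial\Omega\times\R^d}w\,v\cdot n\le\int_{t_0}^{t_1}\!\!\iint\one_{w>0}\,\Res[g]^+ .
\]
\item[(b)] Suppose that $g$ has compact support in $(0,T)\times\Omega\times B(0,R)$, and let $A=|\{w>0\}|$. For all $0<h\le1$ and all smooth $\varphi$,
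\[
\int_{w>0}Q^+(f,(f-g)^+)\le C_R[g]_hA,\qquad\Big|\int w\,D\varphi\Big|\le C_R[g]_hA\,\|\varphi\|_h .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Along characteristics, $Dw=\one_{w>0}(Dg-Q(f,f))$. Since $f=g-w+(f-g)^+$, on $\{w>0\}$ we have
\[
Q_\eps(f,f)=Q_\eps(f,g)-Q_\eps(f,w)+Q_\eps^+(f,(f-g)^+).
\]
On $\{w=0\}$ we have $Q_\eps(f,w)\ge0$. Let $\varphi\ge0$ be bounded, with $\varphi w$ of bounded support. Definition \ref{def:mild}(1), Lemma \ref{lem:Q}(a) and Fatou's lemma give
\begin{equation}\label{kato}
\int\varphi\,Dw\le\int\varphi\one_{w>0}\Res[g]+\limsup_{\eps\to0}\int\varphi\,Q_\eps(f,w).
\end{equation}
For (a), take $\varphi=\chi(v/R)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. Apply Green's formula and let $R\to\infty$, using the last assertion of Lemma \ref{lem:Q}.

In (b) we have $\int Dw=0$. The choice $\varphi=1$ gives the first inequality. For the second, let $\|\varphi\|_h\le1$, apply \eqref{kato} to $1\pm\varphi$, and use Lemma \ref{lem:Q}(a),(c).
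\end{proof}

Part (a) is a comparison principle. Suppose that $\Res[g]\le0$ on $\{g>0\}$, that $g\le f$ at time $t_0$, and that $g\le f$ on $\Gamma_-$. Then $g\le f$ at later times. If $\alpha=0$ and $g$ is radial in $v$, the condition on $\Gamma_-$ is not needed, because the boundary integral vanishes.

\subsection{Two barriers}

\textbf{The source barrier.} Let $\chi\ge0$ be smooth and supported in $|v|\le R$, and suppose that $\G[f]\ge\eta$ on $\{\chi>0\}$. By \eqref{QG} and Lemma \ref{lem:Q}(a), for $c$ small,
\begin{equation}\label{source}
g=\frac{c\,\eta\,\chi}{\|D\chi\|_{L^\infty}+\langle R\rangle^m\|\chi\|_1}\quad\text{satisfies }\Res[g]\le0\text{ on }\{g>0\}.
\end{equation}
In particular, a lower bound for $\G[f]$ on an open subset of $(0,T)\times\Omega\times\R^d$ gives a lower bound for $f$ on its compact subsets.

\medskip
\textbf{The tube barrier.} Given a centre $(t_0,x_0,v_0)$, $r>0$ and $0<h\le1$, we use the chart
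\begin{equation}\label{chart}
t=t_0+rs,\qquad x=x_0+rsv_0+rhy,\qquad v=v_0+h\xi,
\end{equation}
in which $rD=\partial_s+\xi\cdot\nabla_y$. Fix $p\ge1$ such that
\begin{equation}\label{p}
(p+2)\max(m/3,\nu/2)\le p .
\end{equation}
For $|s|\le1$ define
\[
q=\frac{3-s}4-\frac{|\xi|^2+|y-s\xi|^2}{20d},\qquad g_\sharp=\one_{q>0}\exp\big(-\Lambda(s+1)-q^{-p}\big).
\]
Then $g_\sharp\le1$, and its support lies in $\{|\xi|\le5\sqrt d,\ |y|\le10\sqrt d\}$. On $[-1,1]^{1+2d}$ we have $q\ge1/4$, so $g_\sharp$ is bounded below there.

\begin{lemma}\label{lem:tube}
If $\Lambda$ is large, depending only on the data and on upper bounds for $|v_0|$ and $rh^{-\nu}$, then $Dg_\sharp\le Q(f,g_\sharp)$.
\end{lemma}

\begin{proof}
Where $q>0$, Lemma \ref{lem:Q}(b) applies with radius $chq^{(p+2)/2}$. By \eqref{p} it gives $rQ(f,g_\sharp)\ge-Cq^{-p}g_\sharp$. On the other hand $rDg_\sharp=-(\Lambda+\frac p4q^{-p-1})g_\sharp$, and $Cq^{-p}\le\Lambda+\frac p4q^{-p-1}$ for large $\Lambda$. Where $q\le0$ we have $Dg_\sharp=0\le Q(f,g_\sharp)$.
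\end{proof}

\section{Creation of an upheaval point}\label{sec:up}

\begin{defi}
A point of $(0,\infty)\times\overline\Omega\times\R^d$ is an upheaval point for a family of solutions if there are a neighbourhood of it and $c>0$ such that each member of the family is at least $c$ wherever it is defined in that neighbourhood.
\end{defi}

\begin{prop}\label{prop:up}
Every sequence of mild solutions on $[0,\tau)$ satisfying \eqref{H1}--\eqref{H2} with the same constants has a subsequence with an upheaval point in $(0,\tau)\times\Omega\times\R^d$.
\end{prop}

A \emph{cylinder} is a product $Z=U\times V$, compactly contained in $(0,\tau)\times\Omega\times\R^d$, of a ball $U\subset\R^{1+d}$ and a ball $V\subset\R^d$ of radius at most $1$. Proposition \ref{prop:up} follows from the next two statements: apply the first with $\delta=\delta_*$, apply the second, and extract a subsequence along which the centres of the resulting balls converge.

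\begin{prop}\label{prop:meas}
For a sequence $(f_n)$ as above and $\delta>0$, there are a cylinder $Z$ and $\lambda\in(0,1]$ such that $|Z\cap\{f_n<\lambda\}|\le\delta|Z|$ along a subsequence.
\end{prop}

\begin{prop}\label{prop:eps}
There is $\delta_*>0$, depending only on $d$, $\nu$ and $\theta_0$, with the following property. If $Z$ is a cylinder, $\lambda\in(0,1]$ and $|Z\cap\{f<\lambda\}|\le\delta_*|Z|$, then $f\ge c$ on a ball of radius $c$ contained in $Z$. Here $c>0$ depends only on $Z$, $\tau$, $\lambda$ and the data.
\end{prop}

It is essential that $\delta_*$ depends neither on $Z$ nor on $\lambda$.

\subsection{Velocity averages and positivity in measure}

Let $\zeta_\ell$ be an even, non-negative, smooth mollifier on $\R^{1+d}$, supported in $B(0,\ell)$. Put $\kappa=1/(4d+4)$.

\begin{lemma}\label{lem:av}
Let $0\le w\le1$ have compact support in $\R^{1+d}\times B(0,R)$, and suppose that $|\int wD\varphi|\le N\|\varphi\|_1$ for all smooth $\varphi$. The constants below depend only on $d$ and $R$.
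\begin{enumerate}
\item[(a)] If $a=\int w\chi(v)\,dv$ with $\chi$ smooth, and $\ell\le1$, then $a-\zeta_\ell*a=a'+a''$ with
\[
\|a'\|_{L^2}\le C\ell^{1/8}\|\chi\|_1\|w\|_{L^2},\qquad\|a''\|_{L^1}\le C\ell^{1/4}\|\chi\|_1N .
\]
\item[(b)] If $a=\int w\,dv$ and $\int_{B(z,1)}a\le\delta$ for all $z$, then for $0<\eta\le1$
\[
|\{a>\eta\}|\le C\eta^{-3}\delta^\kappa\big(\|w\|_{L^1}+N\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\Delta_\ell=\zeta_{\ell/2}-\zeta_\ell$. Since $a-\zeta_\ell*a=\sum_{j\ge0}\Delta_{2^{-j}\ell}*a$, it suffices to decompose $\Delta_\ell*a$. Put $S=\ell^{3/4}$, $\mathbf v=(1,v)$ and $w^S(z,v)=S^{-1}\int_0^Sw(z-s\mathbf v,v)\,ds$.

In the Fourier variable $k$ dual to $z$, the map $w\mapsto w^S$ has symbol bounded by $\min(1,2/(S|k\cdot\mathbf v|))$. The square of this bound has integral at most $C/(S|k|)$ over $|v|\le R$. Also $|\widehat\Delta_\ell(k)|^2\le C\ell|k|$. By Cauchy--Schwarz and Plancherel,
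\[
\Big\|\Delta_\ell*\int w^S\chi\,dv\Big\|_{L^2}\le C(\ell/S)^{1/2}\|\chi\|_1\|w\|_{L^2}.
\]
For $|\psi(z)|\le1$, let $\varphi=\chi(v)\int_0^S(1-s/S)(\Delta_\ell*\psi)(z+s\mathbf v)\,ds$. An integration by parts in $s$ gives
\[
\int\psi\;\Delta_\ell*\Big(\int(w-w^S)\chi\,dv\Big)dz=-\int wD\varphi .
\]
Finally $\|\varphi\|_1\le CS(S/\ell)^2\|\chi\|_1=C\ell^{1/4}\|\chi\|_1$.

(b) For $\ell\le1$ we have $\zeta_\ell*a\le C'\ell^{-d-1}\delta$. Take $\ell=(3C'\delta/\eta)^{1/(d+1)}$. If $\ell\le1$, then $\{a>\eta\}\subset\{|a'|>\eta/3\}\cup\{|a''|>\eta/3\}$, and we apply (a) and Chebyshev's inequality. If $\ell>1$, Markov's inequality for $a$ suffices.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:meas}]
By \eqref{H1}, a fixed compact subset of $(0,\tau)\times\Omega\times\R^d$ carries all but $M\tau/4$ of the integral of each $f_n$. By \eqref{H2}, $\int(f_n-L)^+\le\tau H/\log(1+L)$. So there is a test function $g\ge0$ such that $F_n=\min(f_n,g)$ has integral at least $M\tau/2$. Along a subsequence, $F_n\rightharpoonup F\ne0$ weakly-$*$ in $L^\infty$.

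Since $F_n=g-(g-f_n)^+$, Lemmas \ref{lem:K}(b) and \ref{lem:av}(a) show that the velocity averages of $F_n$ are relatively compact in $L^1$. After a diagonal extraction, $F_n(z,\cdot)\rightharpoonup F(z,\cdot)$ for almost every $z$.

Fix such a $z$, and let $\varphi_n\rightharpoonup\varphi$ in $L^2_v$. Then
\[
\int\G[F_n]\varphi_n\,dv=\iint F_n\big(y+\tfrac k2\big)F_n\big(y-\tfrac k2\big)\Big(\int k_\flat\,\varphi_n\big(y+\tfrac{|k|}2\sigma\big)d\sigma\Big)dy\,dk ,
\]
where $k_\flat$ is evaluated at the relative velocity $k$. For fixed $k\ne0$, the inner integral is the convolution of $\varphi_n$ with a measure having a bounded density on a sphere. The Fourier transform of such a measure vanishes at infinity. So the inner integral converges strongly in $L^2_{\rm loc}(dy)$, and by dominated convergence in $L^2_{\rm loc}(dy\,dk)$. The product of the two factors $F_n$ converges weakly. Hence $\int\G[F_n]\varphi_n\to\int\G[F]\varphi$, which means that $\G[F_n]\to\G[F]$ strongly in $L^2_v$. By dominated convergence this also holds in $L^2_{z,v}$.

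As $\G[F]\ne0$, Lebesgue's density theorem gives a cylinder $Z$ and $\eta>0$ with $|Z\cap\{\G[F]\le2\eta\}|<\delta|Z|/2$. Since $\G[f_n]\ge\G[F_n]$, we have $|Z\cap\{\G[f_n]\le\eta\}|\le\delta|Z|/2$ for large $n$. Now apply Lemma \ref{lem:K}(b) and \eqref{QG} to $\lambda\chi$, where $\chi$ is a cutoff function equal to $1$ on $Z$. This gives
\[
\int_{Z\cap\{f_n<\lambda\}}\G[f_n]\le C\lambda ,
\]
with $C$ independent of $n$ and $\lambda$. It remains to choose $\lambda$ so that $C\lambda/\eta\le\delta|Z|/2$.
\end{proof}

\subsection{The cutoff case}

\begin{proof}[Proof of Proposition \ref{prop:eps} with cutoff]
Let $V=B(v_0,h)$. Use the chart \eqref{chart} with $r$ small, depending on $Z$. By averaging over $(t_0,x_0)$, we find a position for which $\{|s|,|y|,|\xi|<1\}$ lies in $Z$ and meets $\{f<\lambda\}$ in a set of relative measure at most $2\delta_*$.

Let $P$ be the set of those $(s,y)$ for which $f<\lambda$ on more than a fraction $\delta_0$ of $V$. Then $|P|\le C_d\delta_*/\delta_0$. Outside $P$, Lemma \ref{lem:G}(c) gives $\G[f]\ge c$ for $|\xi|<1/2$. Since $Df\ge\G[f]-Cf$ on $Z$, Duhamel's formula yields
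\[
f(s,y,\xi)\ge c\int_{1/8}^{1/4}\big(1-\one_P(s-s',y-s'\xi)\big)ds'\qquad\text{for }|s|,|y|,|\xi|<\tfrac12 .
\]
For every $(s,y)$ we have $\int\!\int_{1/8}^{1/4}\one_P(s-s',y-s'\xi)\,ds'd\xi\le8^d|P|$. Thus $f\ge c/16$ outside a set of $\xi$ of measure at most $16\cdot8^d|P|$. If $\delta_*$ is small, Lemma \ref{lem:G}(c) applies again and gives $\G[f]\ge c$ for $|s|,|y|<1/2$ and $|\xi|<1/4$. We conclude with \eqref{source}.
\end{proof}

\subsection{The non-cutoff case}

In this subsection $\nu\in(0,2)$, the cylinder $Z=U\times V$ is fixed, and $c,C$ may also depend on $Z$, $\tau$ and $\lambda$. We begin with a De Giorgi lemma which requires no lower bound on the density.

\begin{lemma}\label{lem:DG}
There is $k_0=k_0(d,\nu)$ such that the following holds for $\lambda\in(0,1]$ and $s\le s_0$, where $s_0>0$ depends only on $Z$, $\lambda$ and the data. If a Euclidean ball of radius $s$ contained in $Z$ meets $\{f<\lambda\}$ in a set of measure at most $s^{k_0}$, then $f\ge\lambda/2$ on the concentric ball of radius $s/2$.
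\end{lemma}

\begin{proof}
Put $R_k=(1+2^{-k})s/2$, $s_k=2^{-k-3}s$ and $\lambda_k=(1+2^{-k})\lambda/2$. Choose smooth functions $0\le g_k\le\lambda_k$, supported in the concentric ball of radius $R_k$ and equal to $\lambda_k$ on that of radius $R_{k+1}+s_k$, with $[g_k]_1\le Cs_k^{-2}$. Let $w_k=(g_k-f)^+$ and $A_k=|\{w_k>0\}|$. The sequence $A_k$ is non-increasing, and $w_k\ge\lambda s_k$ on $\{w_{k+1}>0\}$.

Let $\varrho_k=c_1s_k^{(d+6)/\nu}$, with $c_1$ small. Call $z$ \emph{bad} if $|\{v:w_{k+1}(z,v)>0\}|>\delta_1|B(0,\varrho_k)|$. Suppose that $z$ is not bad and that $w_{k+2}(z,v)>0$. Then $g_{k+1}(z,\cdot)=\lambda_{k+1}$ on $B(v,s_{k+1})$. So Lemma \ref{lem:G}(d) applies on this ball to $\E=\{f(z,\cdot)\ge\lambda_{k+1}\}$, and gives
\[
Q^+(f,(f-g_{k+2})^+)(z,v)\ge cs_k^{d+4}\varrho_k^{-\nu}=c\,c_1^{-\nu}s_k^{-2}.
\]
By Lemma \ref{lem:K}(b), the integral of the left side over $\{w_{k+2}>0\}$ is at most $Cs_k^{-2}A_{k+2}$. For $c_1$ small, at least half of $\{w_{k+2}>0\}$ must therefore lie above bad points.

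At a bad point, $\int w_k\,dv>cs_k\varrho_k^d$. Lemmas \ref{lem:K}(b) and \ref{lem:av}(b) then give
\[
A_{k+2}\le C|\{z\text{ bad}\}|\le C(2^k/s)^{k_1}A_k^{1+\kappa},\qquad k_1=k_1(d,\nu).
\]
This recursion forces $A_k\to0$ as soon as $A_0\le cs^{k_1/\kappa}$. We take $k_0=1+k_1/\kappa$.
\end{proof}

\textbf{Kinetic cells.} Let $r$ be small and $h=r^{1/\nu}$. Consider the charts \eqref{chart} with centres in $r\mathbb Z\times rh\mathbb Z^d\times h\mathbb Z^d$. In each of them, call $K=[0,1)^{1+2d}$ a \emph{cell}, and let $K^*=(-L,L)^{1+2d}$ with $L=11d$. The cells partition $\R^{1+2d}$ and all have the same measure. Each $K^*$ meets at most $C_d$ cells, and each cell meets at most $C_d$ sets $K^*$. Indeed, if $K'$ meets $K^*$, their centres satisfy
\[
|t_0'-t_0|\le C_dr,\qquad|v_0'-v_0|\le C_dh,\qquad|x_0'-x_0-(t_0'-t_0)v_0|\le C_drh .
\]
A cell is \emph{$(\varsigma,\lambda)$-good} if $K\subset Z$ and $|K\cap\{f<\lambda\}|\le r^\varsigma|K|$. Let $\mathfrak b(\varsigma,\lambda)$ be the total measure of the cells which meet $Z$ and are not $(\varsigma,\lambda)$-good. Below, $o(1)$ refers to $r\to0$ and is uniform in $f$. The cells for which $K^*$ meets $\partial Z$ have total measure $o(1)$.

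\begin{lemma}\label{lem:init}
If $|Z\cap\{f<\lambda\}|\le\delta|Z|$, then $\mathfrak b(\varsigma_0,\lambda/4)\le C_d\delta|Z|+o(1)$, where $\varsigma_0=\nu/(64(d+2))$.
\end{lemma}

\begin{proof}
Let $\chi$ be a cutoff function equal to $1$ near $\overline Z$, and let $w=(\lambda\chi-f)^+$. Take $\varrho=r^{1/(32(d+2))}$ and $\ell=r^{1/2}$. Let $\phi_\varrho$ be a mollifier in $v$ at scale $\varrho$, at least $\varrho^{-d}/C_d$ on $B(0,\varrho)$. Let $\chi_V\in C_c^\infty(V)$ take values in $[0,1]$ and equal $1$ on half of $V$. Define
\[
\Theta(z,v)=\int w(z,\tilde v)\Big(\phi_\varrho(v-\tilde v)+\frac{\chi_V(\tilde v)}{|V|}\Big)d\tilde v,\qquad\overline\Theta=\zeta_\ell*_z\Theta .
\]
We have $w\ge\lambda/2$ where $\chi=1$ and $f<\lambda/2$. So there is $\delta_2=\delta_2(d)$ such that, at any point of $Z$ where $\Theta\le3\delta_2\lambda$, Lemma \ref{lem:G}(d) applies to $\E=\{f(z,\cdot)\ge\lambda/2\}$. At such a point $Q^+(f,(f-\lambda\chi/4)^+)\ge c\varrho^{-\nu}$. By Lemma \ref{lem:K}(b),
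\[
|Z\cap\{\Theta\le3\delta_2\lambda\}\cap\{f<\lambda/4\}|\le C\varrho^\nu=Cr^{2\varsigma_0}.
\]
By Lemma \ref{lem:av}(a),
\[
\|\Theta-\overline\Theta\|_{L^1(Z)}\le C\varrho^{-d-2}\ell^{1/8}=Cr^{1/32}\le Cr^{2\varsigma_0}.
\]
Next, $\int_Z\overline\Theta\le2\lambda\delta|Z|+o(1)$, and the oscillation of $\overline\Theta$ on a cell is at most $C(r/\ell+h/\varrho)=o(1)$. Hence the cells of $Z$ on which $\overline\Theta$ exceeds $2\delta_2\lambda$ somewhere have total measure at most $2\delta|Z|/\delta_2+o(1)$.

By the last two displays, the union of the other cells of $Z$ meets $\{f<\lambda/4\}$ in a set of measure at most $Cr^{2\varsigma_0}$. Those among them which are not $(\varsigma_0,\lambda/4)$-good therefore have total measure at most $Cr^{\varsigma_0}$.
\end{proof}

The next lemma is the heart of the argument.

\begin{lemma}\label{lem:improve}
Let $\varsigma>0$ and $\lambda\in(0,1]$. There is $\lambda'\in(0,\lambda]$, independent of $r$ and $f$, such that
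\[
\mathfrak b\big((1+\tfrac\kappa2)\varsigma,\lambda'\big)\le C_d\,\mathfrak b(\varsigma,\lambda)+o(1).
\]
\end{lemma}

\begin{proof}
Call $K$ \emph{safe} if all the cells meeting $K^*$ are $(\varsigma,\lambda)$-good. Then $K^*\subset Z$ and $|K^*\cap\{f<\lambda\}|\le C_dr^\varsigma|K|$. The union $X$ of the unsafe cells which meet $Z$ satisfies $|X|\le C_d\mathfrak b(\varsigma,\lambda)+o(1)$.

For a safe $K$, let $\psi_K$ be, in its chart, a fixed cutoff function supported in $K^*$ and equal to $1$ on $[-10d,10d]^{1+2d}$. Put $w_K=(\lambda\psi_K-f)^+$. Since $h^{-\nu}=1/r$, we have $[\lambda\psi_K]_h\le C/r$, and Lemma \ref{lem:K}(b) gives
\begin{equation}\label{wK}
\|w_K\|_{L^1}\le Cr^\varsigma|K|,\qquad\Big|\int w_K\,rD\varphi\Big|\le Cr^\varsigma|K|\,\|\varphi\|_h .
\end{equation}

\textbf{Step 1: most cells avoid the obstacles half of the time.} Let $X^+$ be obtained by enlarging each cell of $X$ by $2Lrh$ in every coordinate of $x$, so that $|X^+|\le C_d|X|$. Let $O$ be the set of $z$ such that $(z,v)\in X$ for at least half of the $v\in V$. Define $O^+$ in the same way from $X^+$. Then $|O^+||V|\le2|X^+|$.

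For a safe $K$, let $I_K$ be the set of $s\in(-1,0)$ such that the slice of $K^*$ at time $s$ does not meet $O\times V$. A slice which meets $O\times V$ is contained in $O^+\times V$. So if $|I_K|<1/2$, then $|K^*\cap(O^+\times V)|\ge|K|/2$. By bounded overlap, such cells have total measure at most $C_d|X|$. We discard them.

\textbf{Step 2: vacuum is rare outside the obstacles.} Let $P$ be the set of $z\in U$ such that $f(z,\cdot)\ge\lambda/2$ on less than a quarter of $V$. Let $W=\sum w_K$, the sum being over all safe cells; then $W\le C_d$. If $z\in P\setminus O$, then for at least a quarter of the $v\in V$ the point $(z,v)$ lies in a safe cell and $f<\lambda/2$. Hence $\int W(z,v)\,dv\ge\lambda|V|/8$.

We apply Lemma \ref{lem:av}(b) to $W/C_d$ in the variables $(z/r,v)$. By \eqref{wK} and $\|\varphi\|_h\le\|\varphi\|_1$, both the $L^1$ norm and $N$ are at most $Cr^{\varsigma-d-1}$ in these variables. The cells which contribute above $B(z,r)$ lie in $B(z,Cr)\times V$, so we may take $\delta=Cr^\varsigma$. Returning to the original variables,
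\[
|P\setminus O|\le Cr^{(1+\kappa)\varsigma}.
\]
By bounded overlap and Markov's inequality, after discarding cells of total measure $o(1)$ we may assume that
\begin{equation}\label{poor}
|K^*\cap((P\setminus O)\times V)|\le r^{(1+2\kappa/3)\varsigma}|K| .
\end{equation}

\textbf{Step 3: improvement in each remaining safe cell.} In the chart of $K$, and for $|s|\le1$, set
\[
g=\tfrac\lambda4\,|I_K\cap(-1,s)|\,g_\sharp .
\]
This barrier vanishes at $s=-1$ and is at most $\lambda/4$. It is at least $2\lambda'$ on $K$, with $\lambda'>0$ independent of $r$ because $rh^{-\nu}=1$. By Lemma \ref{lem:tube},
\[
Dg-Q(f,g)\le\frac\lambda r\one_{I_K}(s).
\]
Let $\varrho\in(0,1)$ be a small constant. Call $z$ \emph{bad} if $\int w_K(z,v)\,dv>\frac12\lambda\delta_1|B(0,\varrho h)|$. By \eqref{wK} and Lemma \ref{lem:av}(b), applied in the variables $(s,y,\xi)$, the part of $K^*$ above bad points has measure at most $C(\varrho)r^{(1+\kappa)\varsigma}|K|$.

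Suppose that $g(z,v)>0$ and that $z$ is neither bad nor in $P$. Then $\psi_K(z,\cdot)=1$ on $B(v,\varrho h)$. So Lemma \ref{lem:G}(d) applies to $\E=\{f(z,\cdot)\ge\lambda/2\}$ with radius $\varrho h$, and
\[
Q^+(f,(f-g)^+)\ge c\lambda^2(\varrho h)^{-\nu}\ge\lambda/r ,
\]
once $\varrho$ is fixed small enough, independently of $r$.

For $s\in I_K$ the slice of $K^*$ avoids $O\times V$. Consequently $\Res[g]\le(\lambda/r)\one_Y$ on $\{g>0\}$, where $Y$ is the part of $K^*$ above the points which are bad or in $P\setminus O$. By \eqref{poor}, $|Y|\le Cr^{(1+2\kappa/3)\varsigma}|K|$.

Lemma \ref{lem:K}(a) now gives $\iint(g-f)^+dxdv\le\lambda|Y|/r$ at each time with $s\in[0,1)$. Integrating in $t$, we get $\lambda'|K\cap\{f<\lambda'\}|\le\lambda|Y|$. For small $r$, the cell $K$ is therefore $((1+\frac\kappa2)\varsigma,\lambda')$-good.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:eps} without cutoff]
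Choose $n=n(d,\nu)$ such that $\varsigma_n=(1+\frac\kappa2)^n\varsigma_0>k_0(1+1/\nu)$. Apply Lemma \ref{lem:init} once and Lemma \ref{lem:improve} $n$ times. We obtain $\lambda_n>0$, independent of $r$, with
\[
\mathfrak b(\varsigma_n,\lambda_n)\le C_d^{\,n+1}\delta_*|Z|+o(1).
\]
Set $\delta_*=\frac12C_d^{-n-1}$. For small $r$, some cell is then $(\varsigma_n,\lambda_n)$-good. It contains a ball of radius $s=crh=cr^{1+1/\nu}$, in which $\{f<\lambda_n\}$ has measure at most $r^{\varsigma_n}\le s^{k_0}$. Fix such an $r$, independently of $f$, and apply Lemma \ref{lem:DG}.
\end{proof}

\section{Spreading of the lower bound and proof of the theorems}\label{sec:spread}

The members of a family may have different lifespans $T$. Every comparison below runs forward in time, and inequalities are asserted only for $t<T$.

\subsection{From the upheaval point to the wall}

We say that $v$ is \emph{outgoing at} $x\in\partial\Omega$ if $x-sv\in\Omega$ for small $s>0$ and $v\cdot n\ge c>0$ almost everywhere on $\partial\Omega$ near $x$. At each point of a Lipschitz boundary, the vertical direction of a local graph is outgoing. If $\partial\Omega$ is $C^1$, every $v$ with $v\cdot n(x)>0$ is outgoing.

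\begin{prop}\label{prop:spread}
Suppose that a family of mild solutions satisfying \eqref{H1} has an upheaval point in $\{t_*\}\times\Omega\times\R^d$, and let $t>t_*$. Then $(t,x,v)$ is an upheaval point whenever $x\in\Omega$, or $x\in\partial\Omega$ and $v$ is outgoing at $x$. For every compact interval $I\subset(t_*,\infty)$ there is $j>0$ such that $J\ge j$ on $I\times\partial\Omega$ for all members of the family.
\end{prop}

\begin{proof}
\textbf{Step 1: spreading in velocity.} Let $x\in\Omega$, and suppose that the family is bounded below on $B(v_0,R)$ near $(t,x)$. By Lemma \ref{lem:G}(b) with $\delta=1/4$ and by \eqref{source}, it is bounded below on $B(v_0,1.05R)$ in a smaller neighbourhood of $(t,x)$. Iterating, if $(t,x,v)$ is an upheaval point for one $v$, then it is one for all $v$.

\textbf{Step 2: transport.} Suppose that $(t-r,x-rv,v)$ is an upheaval point, that $[x-rv,x)\subset\Omega$, and that either $x\in\Omega$ or $v$ is outgoing at $x$. Use the chart \eqref{chart} centred at $(t,x,v)$. If $h$ and $s_1>0$ are small, the support of $g_\sharp$ for $-1\le s\le s_1$ meets $\Gamma_-$ in a null set. At $s=-1$ this support lies where $f\ge c$. Lemma \ref{lem:tube} and comparison give $f\ge cg_\sharp$ for $s\le s_1$. Hence $(t,x,v)$ is an upheaval point.

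\textbf{Step 3: conclusion.} Any two points of $\Omega$ are joined by a polygonal path in $\Omega$. By Step 1 it can be travelled at any speed, so Step 2 gives the first assertion. The lower bound near a boundary point $(t,x,v)$ passes to the endpoint values along characteristics. Integrating over the velocities close to the outgoing $v$ gives $J\ge c$ near $(t,x)$. We conclude by compactness of $I\times\partial\Omega$.
\end{proof}

\subsection{From the wall to the whole phase space}

\begin{prop}\label{prop:tail}
Let $\alpha>0$. There are $s_0,C_0>0$, depending only on the data, such that the following holds. If $s\le s_0$ and $J\ge j>0$ on $(t_0,t_0+s)\times\partial\Omega$, then
\[
f\ge c(j,s)\exp\Big(-\frac{|v|^2}{2T_\partial}-C_0\vv^\beta\Big)\qquad\text{for }t_0+\tfrac34s<t<t_0+s .
\]
\end{prop}

\begin{proof}
\textbf{Step 1: large velocities.} Let $\Omega\subset B(0,R_\Omega-1)$. Define
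\[
Y=R_\Omega+\frac{x\cdot v}{\vv}\in[1,2R_\Omega],\qquad q=t-t_0-\frac{4Y}{\vv},\qquad\phi=\frac{|v|^2}{2T_\partial}+\Lambda\vv^\beta Y+q^{-p},
\]
with $p$ as in \eqref{p}. Let $g=c_1\one_{q>0}e^{-\phi}$ for $t_0\le t\le t_0+s$. It vanishes at $t_0$. For $c_1=c_1(j)$ small, it satisfies $g\le\alpha j\mu_\partial\le f$ on $\Gamma_-$.

Take $s_0\le1$. Where $q>0$ we have $q\le s$ and $\vv\ge4/s$. Since $DY=|v|^2/\vv\ge\vv/2$ there, we get $Dq\le-1$. As $\beta+1\ge m$,
\begin{equation}\label{Dphi}
D\phi\ge\tfrac12\Lambda\vv^m+pq^{-p-1}.
\end{equation}
We have $|\nabla_vq|\le C\vv^{-2}$, $|\nabla_v^2q|\le C\vv^{-3}$ and $|\nabla_v^2(\vv^\beta Y)|\le C\vv^{\beta-2}$. Since $\beta<2$, we may take $s_0$ so small, depending on $\Lambda$, that $\Lambda\vv^{\beta-2}\le1$ on $\{q>0\}$. Put
\[
N=q^{-p-2},\qquad h^{-2}=C'(1+\vv^{-3}N),
\]
with $C'$ large and independent of $\Lambda$. On $B(v,h)$ the function $q$ stays above half its value at $v$, and $\nabla_v^2\phi\le h^{-2}\mathrm{Id}$. Lemma \ref{lem:Q}(b) gives
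\[
-Q(f,g)\le C_2\big(\vv^m+\vv^{m-3\nu/2}N^{\nu/2}\big)g ,
\]
with $C_2$ independent of $\Lambda$. If $N\le\vv^3$, the second term in the bracket is at most $\vv^m$. Otherwise it is at most $N^{\max(m/3,\nu/2)}\le q^{-p}$, by \eqref{p}. Choose $\Lambda=4C_2$ and $s_0\le p/C_2$. Then \eqref{Dphi} yields $Dg\le Q(f,g)$, and so $f\ge g$.

For $t\ge t_0+s/2$ and $|v|\ge R_1=32R_\Omega/s$ we have $q\ge s/4$. The claimed bound follows in this range, with $C_0=2R_\Omega\Lambda$.

\textbf{Step 2: bounded velocities.} For $t\ge t_0+s/2$, Step 1 gives $f\ge c$ on $\Omega\times\{R_1\le|v|\le7R_1\}$. Lemma \ref{lem:G}(a), with $R=4R_1$ and $\delta=1/4$, gives $\G[f]\ge c$ on $\Omega\times B(0,2R_1)$. Use \eqref{source} with a function $\chi(t,v)$ which is supported in $\{t>t_0+s/2,\ |v|<2R_1\}$ and equal to $1$ for $t\ge t_0+3s/4$, $|v|\le R_1$. After decreasing the constant, this barrier is below $\alpha j\mu_\partial$. Comparison completes the proof.
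\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wall}]
Take $C_0$ from Proposition \ref{prop:tail}. The hypotheses are invariant under translation in time, and $f$ is continuous along characteristics. It therefore suffices to find $c_0$ such that \eqref{main} holds almost everywhere for $\tau<t<\min(2\tau,T)$, for all admissible solutions with $T>\tau$.

Suppose that $f_n$ violates this with $c_0=1/n$. By Proposition \ref{prop:up}, a subsequence has an upheaval point at a time $t_*<\tau/2$. By Proposition \ref{prop:spread}, its fluxes satisfy $J\ge j>0$ on $[\tau/2,3\tau]\times\partial\Omega$. Proposition \ref{prop:tail}, with $s=\min(s_0,\tau/2)$ and varying $t_0$, then gives \eqref{main} with a constant independent of $n$. This is a contradiction.
\end{proof}

\subsection{Specular reflection and the torus}

\begin{proof}[Proof of Theorem \ref{thm:spec}]
Suppose that $f_n$ violates the bound on $(\tau,2\tau)$ with $c_0=1/n$ and $C_1=n$. As before, a subsequence has an upheaval point at a time $t_*<\tau/2$. We prove a Maxwellian bound which is uniform along this subsequence.

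We first claim that $\G[f]\ge c$ on $[\tau/2,2\tau]\times\Omega\times B(0,2)$. By compactness it is enough to check this near each $(t,x)$ with $x\in\overline\Omega$. For $x\in\Omega$, which is the only case on the torus, it follows from Proposition \ref{prop:spread} and Lemma \ref{lem:G}(a). For $x\in\partial\Omega$, Proposition \ref{prop:spread} gives $f\ge c$ near $(t,x)$ for all velocities in the compact set $\{|v|\le9,\ v\cdot n(x)\ge1\}$. Choose an orthonormal pair with $e_i\cdot n(x)=1/\sqrt2$. For $|v|\le2$ both balls $B(v+6e_i,1)$ lie in that set, and Lemma \ref{lem:G}(a) proves the claim.

From now on we use \eqref{source} with functions $\chi$ which are radial in $v$ and independent of $x$, so that there is no boundary term. The claim gives $f\ge\ell_0>0$ on $\Omega\times B(0,1)$ for $3\tau/4\le t\le2\tau$. The remaining iteration is that of \cite{PW,Mo,IMS}. Put
\[
t_k=(1-2^{-k-2})\tau,\qquad R_0=1,\qquad R_{k+1}=\sqrt2\,(1-2^{-k-2})R_k ,
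\]
so that $R_k\ge1$ and $c2^k\le R_k^2\le2^k$. Suppose that $f\ge\ell_k$ on $[t_k,2\tau]\times\Omega\times B(0,R_k)$. Lemma \ref{lem:G}(b) gives $\G[f]\ge c4^{-dk}\ell_k^2$ for $|v|<\sqrt2(1-2^{-k-3})R_k$. By \eqref{source}, the hypothesis holds at rank $k+1$ with $\ell_{k+1}=C^{-k-1}\ell_k^2$.

Hence $\ell_k\ge e^{-C2^k}$. Choosing the least $k$ with $R_k>|v|$ gives $f\ge ce^{-C|v|^2}$ on $(\tau,2\tau)$, which is the desired contradiction.
\end{proof}

\begin{remark}\label{rem:log}
This section uses only the upper bound on the singularity of $b$. It therefore applies when $b\sin^{d-2}\theta\sim b_0/\theta$, with any $\nu>0$, provided an upheaval point is available.

Under the uniform $W^{2,\infty}_v$ and moment bounds of \cite{Br2}, $Q(f,f)$ is locally bounded. So $f$ is locally Lipschitz in $v$ and along characteristics. Two interior points at distance $\delta$ are joined by a backward and a forward free flight of duration $O(\sqrt\delta)$ and two changes of velocity of size $O(\sqrt\delta)$. Thus $f$ is locally H\"older continuous, with uniform constants. Together with the lower bound on the mass, this replaces Proposition \ref{prop:up}.

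Under those hypotheses both theorems hold for the borderline kernel, with $\nu>0$ arbitrarily small and constants depending also on these bounds. In particular $f\ge c\mu_\partial$ when $\alpha>0$ and $\gamma<1$.
\end{remark}

\end{document}
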